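\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\title[The sharp form of the Carlson--Porter bound]{On the sharp form of the Carlson--Porter cardinality bound for Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

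\begin{abstract}
Carlson and Porter proved that $|X|\leq 2^{aL'(X)t_c(X)\psi_c(X)}$ for Hausdorff spaces $X$. We determine, in ZFC, the best possible bound for all values of these three invariants. If $\psi_c(X)\leq\kappa$, $aL'(X)\leq\lambda$, and $t_c(X)\leq\mu$, then $|X|\leq\kappa^{\lambda\mu}\cdot 2^{\min\{\kappa,2^\mu\}}$. This value is attained unless the interval $(\kappa\lambda,\mu]$ contains a subtle cardinal, in which case the least such cardinal is the exact supremum. In particular, there is a Hausdorff space of size $2^{\cont}$ with $aL'(X)=t(X)=\psi_c(X)=\aleph_0$, so $t_c(X)$ can be neither omitted nor replaced by the tightness. We also replace the product $aL'(X)t_c(X)$ by a smaller invariant $aL^*(X)$. The resulting bound strictly improves both the Carlson--Porter and the Cammaroto--Catalioto--Porter inequalities.
\end{abstract}

\maketitle

\section{Introduction.}

For a subset $C$ of a space $X$, let $aL(C,X)$ be the least infinite cardinal $\lambda$ such that any family of open subsets of $X$ covering $C$ has at most $\lambda$ members whose closures cover $C$. The supremum of $aL(C,X)$ over closed sets $C$ is written $aL_c(X)$. In 1988 Bella and Cammaroto \cite{BC} strengthened Arhangel'ski\u{\i}'s theorem \cite{Arh} by proving that $|X|\leq 2^{aL_c(X)t(X)\psi_c(X)}$ for Hausdorff $X$. In 2016 Carlson and Porter replaced the closure by a larger operator $c$, defined from open ultrafilters. With $aL'(X)$ and $t_c(X)$ denoting the corresponding versions of $aL_c(X)$ and $t(X)$, they showed \cite[Theorem 4.4]{CP} that
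\begin{equation}\label{CPbound}
|X|\leq 2^{aL'(X)t_c(X)\psi_c(X)}
\end{equation}
for every Hausdorff space $X$. This inequality contains both Arhangel'ski\u{\i}'s bound $2^{L(X)\chi(X)}$ and the Dow--Porter bound \cite{DP} for H-closed spaces. It leads to the following question.

\begin{question}\label{Q}
Given infinite cardinals $\kappa,\lambda,\mu$, how large can a Hausdorff space $X$ be if $\psi_c(X)\leq\kappa$, $aL'(X)\leq\lambda$, and $t_c(X)\leq\mu$? What bound remains if $t_c(X)$ is omitted, or is replaced by $t(X)$?
\end{question}

We answer Question~\ref{Q} completely and in ZFC. Our main result, Theorem~\ref{main}, says that a) every such space satisfies
\begin{equation}\label{sharp}
|X|\leq\kappa^{\lambda\mu}\cdot 2^{\min\{\kappa,2^\mu\}},
\end{equation}
b) this value is attained if no subtle cardinal lies in the interval $(\kappa\lambda,\mu]$, and c) otherwise the least subtle cardinal in that interval is the supremum of the possible sizes, and is not attained. Subtle cardinals are strongly inaccessible, so b) applies to every triple with $\mu$ below the first inaccessible. The bound \eqref{sharp} never exceeds \eqref{CPbound}. For $\lambda=\mu=\aleph_0$ and $\kappa=2^\cont$, for instance, it gives $2^\cont$ in place of $2^{2^\cont}$.

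For the second half of Question~\ref{Q}, Corollary~\ref{notight} shows that the implication ``$aL'(X)\psi_c(X)<\sigma\Rightarrow|X|<\sigma$'' holds for an uncountable cardinal $\sigma$ exactly when $\sigma$ is subtle or a limit of subtle cardinals, and that assuming $t(X)=\aleph_0$ changes nothing. Thus the obvious common strengthening of \eqref{CPbound} and the Bella--Cammaroto bound, with $\min\{t(X),t_c(X)\}$ in place of $t_c(X)$, is false. It was known that $t_c(X)$ consistently cannot be omitted, because of the large regular Lindel\"of spaces with points $G_\delta$ constructed by Shelah and others (see \cite{Dow,Usuba}). Our examples need no additional axioms, but they are not regular or Lindel\"of. Their closest predecessors are the first-countable almost Lindel\"of Hausdorff spaces of Bella and Yaschenko \cite{BY}, which exceed any given cardinal below the first measurable.

There is nevertheless a common strengthening. Cammaroto, Catalioto, and Porter \cite{CCP} used $\mu$-closed sets to obtain a bound $2^{aL\psi(X)}$ that improves the Bella--Cammaroto bound as well as Bella's free sequence bound \cite{Bella12}. Applying their idea to the operator $c$, we define in \S2 an invariant $aL^*(X)\leq aL'(X)t_c(X)$ for which $|X|\leq 2^{aL^*(X)\psi_c(X)}$ (Corollary~\ref{starbound}). Another line of work \cite{Bella20,BCS,BS} weakens the covering property far enough to include ccc spaces, at the price of using the character or the Hausdorff pseudocharacter. We do not subsume those results. However, Example~\ref{strict} gives a space for which our bound is $\cont$, while the bounds in \cite{Bella20,BC,BCS,BS,CCP,CP} are all at least $2^\cont$.

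The upper bounds are proved in \S3, by a closing-off argument of the usual kind (see \cite{Hodel}), and in \S4. Most of the work lies in showing that they are exact. In \S5 we construct countably tight Hausdorff spaces in which the operator $c$ and the closures of neighborhoods can be controlled separately. In \S6 we use this construction to produce the extremal spaces.

\emph{Throughout, ``space'' means Hausdorff space}, and cardinal functions take infinite values. Our terminology follows Engelking \cite{Eng} and Juh\'asz \cite{Juh}.

\section{The cardinal function $aL^*(X)$.}

We begin with the definitions from \cite{CP}. A \emph{section} of $X$ is a function $b$ that assigns to each $x\in X$ an open ultrafilter $b(x)$ converging to $x$. For $U$ open and $A\sse X$, put $\widehat U=\{x\in X:U\in b(x)\}$ and
$$c_b(A)=\{x\in X:\widehat U\cap A\neq\es\text{ for every open }U\ni x\}.$$
Then $U\sse\widehat U\sse\cl U$ and $\widehat{U\cap V}=\widehat U\cap\widehat V$. Hence $\cl A\sse c_b(A)$, with equality when $X$ is regular. A set $C$ is \emph{$c_b$-closed} if $c_b(C)=C$. Let
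$$aL^b(X)=\sup\{aL(C,X):C\text{ is $c_b$-closed}\},$$
and let $t_b(X)$ be the least infinite $\mu$ such that each $x\in c_b(A)$ lies in $c_b(B)$ for some $B\in[A]^{\leq\mu}$. One has $t_b(X)\leq\chi(X)$.

The invariant $aL'(X)$ is the least value of $aL^b(X)$. Call a section \emph{optimal} if it gives this value. In \cite{CP} one fixes any optimal section $b$ and sets $c=c_b$ and $t_c(X)=t_b(X)$. Our upper bounds hold for every such choice. When we assert that a space with $t_c(X)\leq\mu$ exists, we supply the optimal section along with the space.

\begin{definition}
A set $C\sse X$ is \emph{$(b,\mu)$-closed} if $c_b(A)\sse C$ for all $A\in[C]^{\leq\mu}$. We define $aL^*(X)$ to be the least infinite cardinal $\mu$ for which there is a section $b$ such that $aL(C,X)\leq\mu$ for every $(b,\mu)$-closed set $C$.
\end{definition}

Recall that $C$ is \emph{$\mu$-closed} if $\cl A\sse C$ for all $A\in[C]^{\leq\mu}$. The invariant $aL\psi(X)$ of \cite{CCP} is the least $\mu\geq\psi_c(X)$ such that $aL(C,X)\leq\mu$ for every $\mu$-closed set $C$. It satisfies $aL_c(X)\leq aL\psi(X)\leq aL_c(X)t(X)\psi_c(X)$.

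\begin{proposition}\label{compare}
For every space $X$,
\begin{itemize}
\item[(a)] $aL'(X)\leq aL^*(X)\leq aL'(X)t_c(X)$, and
\item[(b)] $aL^*(X)\psi_c(X)\leq aL\psi(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Every $c_b$-closed set is $(b,\mu)$-closed, and the converse holds if $t_b(X)\leq\mu$. This gives (a). For (b), note that every $(b,\mu)$-closed set is $\mu$-closed.
\end{proof}

\section{A sharper cardinality bound for Hausdorff spaces.}

\begin{notation}
In this section and the next, given a space $X$ with a section $b$ and a cardinal $\kappa\geq\psi_c(X)$, we fix open neighborhoods $V(i,x)$, $i<\kappa$, of each $x\in X$ such that $\bigcap_{i<\kappa}\cl V(i,x)=\{x\}$. For $A\sse X$, let $\scr V(A)=\{V(i,x):i<\kappa,\ x\in A\}$, and define the \emph{trace} of $x$ on $A$ by
$$\tr(x,A)=\{(i,a)\in\kappa\times A:V(i,x)\in b(a)\}.$$
For every family $\scr W$ of open sets whose closures fail to cover $X$, we fix a point $w(\scr W)$ outside these closures. A set $H$ is \emph{$\lambda$-saturated} if it contains $w(\scr W)$ for every $\scr W\in[\scr V(H)]^{\leq\lambda}$ for which this point is defined.
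\end{notation}

\begin{lemma}\label{trace}
Let $A\sse X$.
\begin{itemize}
\item[(a)] If $x\in c_b(A)$, $y\in X$, and $\tr(x,A)=\tr(y,A)$, then $x=y$.
\item[(b)] $|c_b(A)|\leq\min\{2^{\kappa|A|},2^{2^{|A|}}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x\neq y$, choose $i$ with $x\notin\cl V(i,y)$. Then $U=V(i,x)\setminus\cl V(i,y)$ is a neighborhood of $x$, so $U\in b(a)$ for some $a\in A$. It follows that $(i,a)\in\tr(x,A)\setminus\tr(y,A)$.

(b) The first estimate follows from (a). For the second, assign to $x\in c_b(A)$ the family $\{\widehat U\cap A:x\in U,\ U\text{ open}\}$. Any two members of this family meet, while the families assigned to distinct points contain disjoint members. So the assignment is one-to-one.
\end{proof}

\begin{lemma}\label{saturated}
If $H$ is $\lambda$-saturated and $aL(H,X)\leq\lambda$, then $H=X$.
\end{lemma}

\begin{proof}
Suppose $q\notin H$. The members of $\scr V(H)$ whose closures miss $q$ cover $H$. Choose a family $\scr W$ of at most $\lambda$ of them whose closures cover $H$. Then $w(\scr W)$ is defined and lies outside $H$, a contradiction.
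\end{proof}

\begin{theorem}\label{upper}
Let $\kappa,\lambda,\mu$ be infinite cardinals and $b$ a section of $X$. If $\psi_c(X)\leq\kappa$ and $aL(C,X)\leq\lambda$ for every $(b,\mu)$-closed set $C$, then
$$|X|\leq\kappa^{\lambda\mu}\cdot2^{\min\{\kappa,2^\mu\}}.$$
\end{theorem}

\begin{proof}
Let $\nu$ denote the right side. Then $\nu^{\lambda\mu}=\nu$, and Lemma~\ref{trace}(b) gives $|c_b(A)|\leq\nu$ whenever $|A|\leq\mu$. Define an increasing continuous chain $\{H_\alpha:\alpha<(\lambda\mu)^+\}$ with $H_0=\es$ as follows. To form $H_{\alpha+1}$, add to $H_\alpha$ the sets $c_b(A)$ for $A\in[H_\alpha]^{\leq\mu}$ and the points $w(\scr W)$ for $\scr W\in[\scr V(H_\alpha)]^{\leq\lambda}$. By induction $|H_\alpha|\leq\nu$. The union $H$ of the chain has size at most $\nu$, and it is $(b,\mu)$-closed and $\lambda$-saturated because $(\lambda\mu)^+$ is regular. By Lemma~\ref{saturated}, $H=X$.
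\end{proof}

Taking $\lambda=\mu=aL^*(X)$, we obtain the following.

\begin{corollary}\label{starbound}
For every space $X$,
$$|X|\leq\psi_c(X)^{aL^*(X)}\cdot2^{\min\{\psi_c(X),\,2^{aL^*(X)}\}}\leq2^{aL^*(X)\psi_c(X)}.$$
\end{corollary}

By Proposition~\ref{compare}, this contains both \eqref{CPbound} and the bound $2^{aL\psi(X)}$. The next example shows that it can be better than both at once, even when $\psi_c(X)$ is countable.

\begin{example}\label{strict}
Let $K$ be the Alexandroff duplicate of the Cantor set and $E$ its set of $\cont$ isolated points. The space $Y=\omega\times K^\omega$ is $\sigma$-compact, first countable, and zero-dimensional. Its clopen subsets
$$Y_k=\{(n,x):n\geq k\}\quad\text{and}\quad U_e=\{(n,x):x(i)=e\text{ for some }i<n\},$$
where $k<\omega$ and $e\in E$, have the finite intersection property. Form $Z=Y\cup\{p\}$ by using these sets, with $p$ adjoined, as a neighborhood subbase at $p$. Then $Z$ is zero-dimensional and $\psi_c(Z)=\aleph_0$. We have $p\in\cl_ZY$, but any subset of $Y$ of size less than $\cont$ misses some $U_e$. Thus $t(Z)=\cont$.

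The set $T=\{(0,(e,e,\dots)):e\in E\}$ is nowhere dense in $Z$. Let $X$ be obtained from $Z$ by declaring $Z\setminus T$ to be open. As a dense open subset of $X$, this set belongs to every open ultrafilter. So if $U$ is clopen in $Z$, then $\widehat{U\setminus T}=\widehat U=U=\cl_X(U\setminus T)$ for every section $b$ of $X$. Consequently $c_b=\cl_Z$ and $t_b(X)=\cont$.

If $C$ is $(b,\aleph_0)$-closed, then $C\cap Y$ is closed in $Y$. Hence $C$ is $\sigma$-compact in $Z$, and $aL(C,X)=\aleph_0$. Therefore $aL^*(X)\psi_c(X)=\aleph_0$, and Corollary~\ref{starbound} gives the true value $|X|=\cont$.

On the other hand, $\chi(X)\geq t_c(X)=\cont$. Also, $T$ is closed in $X$ and is covered by the $\cont$ disjoint clopen sets $\{(0,x):x(0)=e\}$, each of which meets $T$. It follows that $aL_c(X)$, $aL\psi(X)$, and the piecewise weak Lindel\"of degree $pwL_c(X)$ used in \cite{BCS,BS} are all at least $\cont$. \qed
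\end{example}

\section{Subtle cardinals.}

A regular uncountable cardinal $\sigma$ is \emph{subtle} \cite{JK} if, given a club $C\sse\sigma$ and sets $A_\alpha\sse\alpha$ for $\alpha\in C$, there are always $\alpha<\beta$ in $C$ with $A_\alpha=A_\beta\cap\alpha$. We use the standard facts that measurable cardinals are subtle and that subtle cardinals are strongly inaccessible.

\begin{definition}
A set $S$ of infinite cardinals is \emph{thin} if there are sets $A_\alpha\sse\alpha$, for $\alpha\in S$, such that $A_\alpha\neq A_\beta\cap\alpha$ whenever $\alpha<\beta$ are in $S$.
\end{definition}

The next lemma collects arguments familiar from the theory of subtle cardinals (compare \cite{BL,BDGM}). We include the proof for completeness.

\begin{lemma}\label{thin}
Let $S$ be a set of infinite cardinals.
\begin{itemize}
\item[(a)] If $\phi(\alpha)<\alpha$ for all $\alpha\in S$ and every fiber of $\phi$ is thin, then $S$ is thin. In particular, a finite union of thin sets is thin.
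\item[(b)] If all members of $S$ are singular, then $S$ is thin.
\item[(c)] If $\eta\leq\mu$ are infinite cardinals and $(\eta,\mu]$ contains no subtle cardinal, then the set of cardinals in $[\eta,\mu]$ is thin.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose witnesses $A_\alpha$ on each fiber. Using ordinal arithmetic, put $A'_\alpha=\{2\cdot\phi(\alpha)\}\cup\{2\cdot\xi+1:\xi\in A_\alpha\}$. If $\alpha<\beta$ and $A'_\alpha=A'_\beta\cap\alpha$, then $\phi(\alpha)=\phi(\beta)$ and $A_\alpha=A_\beta\cap\alpha$, which is impossible.

(b) By (a) we may assume that all members of $S$ have the same cofinality $\rho$. Let $A_\alpha$ be cofinal in $\alpha$ of order type $\rho$. For $\alpha<\beta$, the order type of $A_\beta\cap\alpha$ is less than $\rho$.

(c) We use induction on $\mu$. By (a) it suffices to show that the set $I$ of cardinals in $[\eta,\mu)$ is thin, and this is clear unless $\mu$ is a limit cardinal above $\eta$. In that case $I$ has a thin subset $C$ that is closed and unbounded in $\mu$. If $\mu$ is regular, this holds because $\mu$ is not subtle. If $\mu$ is singular, take $C$ of order type $\cf\mu$ lying above $\cf\mu$, and apply (a) to the map sending each element of $C$ to its index. Now $\phi(\alpha)=\sup(C\cap\alpha)$ satisfies $\phi(\alpha)<\alpha$ on $I\setminus C$. Its fibers are bounded in $\mu$, hence thin by the inductive hypothesis. By (a), $I\setminus C$ and then $I$ are thin.
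\end{proof}

\begin{theorem}\label{subtle}
If $\sigma$ is subtle and $aL'(X)\psi_c(X)<\sigma$, then $|X|<\sigma$.
\end{theorem}

\begin{proof}
Let $b$ be an optimal section, $\kappa=\psi_c(X)$, and $\lambda=aL^b(X)$. Suppose $|X|\geq\sigma$. Define an increasing continuous chain $\{H_\alpha:\alpha<\sigma\}$ by letting $H_0=\es$ and letting $H_{\alpha+1}$ consist of $c_b(H_\alpha)$ and the points $w(\scr W)$ for $\scr W\sse\scr V(H_\alpha)$. By Lemma~\ref{trace}(b) and the inaccessibility of $\sigma$, each $H_\alpha$ has size less than $\sigma$. Fix an injection $e:\kappa\times\bigcup_{\alpha<\sigma}H_\alpha\to\sigma$. There is a club $C\sse\sigma$, consisting of cardinals above $\lambda$, such that
$$e[\kappa\times H_\alpha]=\alpha\cap\operatorname{ran}e\qquad(\alpha\in C).$$

If $\alpha\in C$ is regular, then $H_\alpha$ is a $\lambda$-saturated proper subset of $X$. By Lemma~\ref{saturated} it is not $c_b$-closed. Choose $p_\alpha\in c_b(H_\alpha)\setminus H_\alpha$ and put $A_\alpha=e[\tr(p_\alpha,H_\alpha)]\sse\alpha$. If $\alpha<\beta$ are regular members of $C$, then $p_\alpha\in H_\beta$, so $p_\alpha\neq p_\beta$. Lemma~\ref{trace}(a) gives $\tr(p_\alpha,H_\alpha)\neq\tr(p_\beta,H_\alpha)$, that is, $A_\alpha\neq A_\beta\cap\alpha$. Thus the regular members of $C$ form a thin set. By Lemma~\ref{thin}(a,b), $C$ is thin, contrary to the subtlety of $\sigma$.
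\end{proof}

\section{Construction of spaces with a prescribed operator $c$.}

\begin{notation}
Given infinite cardinals $\kappa\leq\nu$, let $X=\omega\times\nu$ and $R_m=\{m\}\times\nu$. A point $x\in R_m$ has \emph{rank} $r(x)=m$. Let $D=\{(m,\xi)\in X:\xi\text{ is odd}\}$. Filters on $X$ may be improper, that is, equal to $\scr P(X)$. A set is \emph{$\scr F$-positive} if it meets every member of the filter $\scr F$.
\end{notation}

In the following theorem the filters $\scr F_p$ control the operator $c_b$, and the arbitrary functions $g_p$ control the closures of neighborhoods.

\begin{theorem}\label{realize}
For each $p\in X$, let $g_p:X\to\kappa$ be a function and let $\scr F_p$ be a filter on $X$ with a base of size at most $\nu$. Assume the following.
\begin{itemize}
\item[(F1)] For each $p$ there is $\scr S_p\in[\scr F_p]^{\leq\kappa}$ such that $\bigcap\scr S_p=\es$ and, for every $x\neq p$, some member of $\scr S_p$ is disjoint from some member of $\scr F_x$.
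\item[(F2)] For each $p$, the set $N_p=X\setminus\{d\in D:r(d)>r(p)\}$ belongs to $\scr F_p$.
\item[(F3)] $\scr F_p$ is improper for $p\in D$.
\end{itemize}
Then $X$ has a Hausdorff topology and a section $b$ with these properties.
\begin{itemize}
\item[(a)] $\psi_c(X)\leq\kappa$ and $t(X)=\aleph_0$.
\item[(b)] $c_b(A)=\cl A\cup\{p:A\text{ is $\scr F_p$-positive}\}$ for all $A\sse X$.
\item[(c)] If $p\notin D$ and $V$ is a neighborhood of $p$, there is a finite $E\sse\kappa$ such that $\cl V$ contains all but finitely many of the points $x$ with $r(x)\leq r(p)$ and $g_p(x)\notin E$.
\end{itemize}
\end{theorem}

\begin{proof}
We represent the points of $X$ by disjoint compact subsets of a product. Identify $\scr P(\nu)$ with the Cantor cube $\{0,1\}^\nu$, and let
$$\Omega=(\omega+1)\times\scr P(\nu),\qquad\Omega_m=\{0,\dots,m\}\times\scr P(\nu),\qquad P=\Omega^X.$$
Write $\mathbf 0=(0,\es)$ and $\infty=(\omega,\es)$. The clopen sets
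$$O(n,E)=\{(k,E')\in\Omega:k\geq n,\ E'\cap E=\es\},\qquad n<\omega,\ E\in[\nu]^{<\omega},$$
form a base at $\infty$.

Let $\Sigma_m$ be the set of all $s\in P$ with values in $\{0,\dots,m\}\times[\nu]^{<\omega}$ such that $\{p:s(p)\neq\mathbf 0\}$ is a finite set of points of rank less than $m$. The sets $\Sigma_m$ increase, have size at most $\nu$, and have dense union in $P$. Choose a map $d\mapsto s_d$ on $D$ that takes $D\cap R_m$ onto $\Sigma_m$ for each $m$.

List a base of $\scr F_p$ as $\{S(j,p):j<\nu\}$, with repetitions allowed, so that $\scr S_p\sse\{S(i,p):i<\kappa\}$. For $x\neq p$, use (F1) to choose a finite set $F(x,p)\sse\kappa$ that contains $g_p(x)$, an index $i$ with $x\notin S(i,p)$, and an index $i(x,p)$ with $X\setminus S(i(x,p),p)\in\scr F_x$. Write $p\prec x$ if $x\in D$ and $r(p)<r(x)$. Define $v_x(p)\in K_x(p)\sse\Omega$ as follows.
\begin{itemize}
\item[(i)] If $p=x$, then $v_x(p)=\infty$ and $K_x(p)=\{\infty\}$.
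\item[(ii)] If $p\prec x$, then $v_x(p)=s_x(p)$ and $K_x(p)=\{s_x(p)\}$.
\item[(iii)] Otherwise $v_x(p)=(\omega,\{j<\nu:x\notin S(j,p)\})$ and
$$K_x(p)=\Omega_{r(x)}\cup\{(\omega,E):E\cap F(x,p)\neq\es\}.$$
\end{itemize}
The set $K_x=\prod_pK_x(p)$ is compact and contains $v_x$. For $x\neq p$ we have
\begin{equation}\label{separate}
K_x(p)\cap O(r(x)+1,F(x,p))=\es,
\end{equation}
so the sets $K_x$ are pairwise disjoint.

For a clopen set $W\sse P$ and $n<\omega$, let
$$W[n]=\{d\in D:r(d)\geq n,\ K_d\sse W\}.$$
The set $W$ depends on finitely many coordinates $p$. If $n$ exceeds the ranks of these coordinates, then for $d\in D$ with $r(d)\geq n$,
\begin{equation}\label{high}
d\in W[n]\iff s_d\in W\iff v_d\in W.
\end{equation}
In particular, if $W\neq\es$ then $W[n]\neq\es$ for all $n$. Note also that $W[n]\cap W'[n']=(W\cap W')[\max\{n,n'\}]$.

Topologize $X$ by taking the sets $V=\{x\}\cup W[n]$, where $W\supseteq K_x$ is clopen, as basic neighborhoods of $x$. These sets are open, since $W[n]$ is a basic neighborhood of each of its points. Every $a\in V$ satisfies $K_a\sse W$. As disjoint compact subsets of $P$ are separated by a clopen set, $X$ is Hausdorff.

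Let $b(x)$ be an open ultrafilter containing all sets $W[n]$ with $v_x\in W$. It converges to $x$. For $V=\{x\}\cup W[n]$ as above,
\begin{equation}\label{closures}
\cl V=\{y:K_y\cap W\neq\es\}\qquad\text{and}\qquad\widehat V=\{y:v_y\in W\}.
\end{equation}
Indeed, if $K_y$ meets $W$, then $W[n]\cap W'[n']\neq\es$ for every clopen $W'\supseteq K_y$ and every $n'$. If not, then $\{y\}\cup(P\setminus W)[0]$ is a neighborhood of $y$ missing $V$. Likewise, $b(y)$ contains $W[n]$ if $v_y\in W$, and it contains $(P\setminus W)[0]$ otherwise.

We will also use the following consequence of Wallace's theorem \cite[3.2.10]{Eng}. For each clopen $W\supseteq K_x$ there are a finite set $H\ni x$ and a set $O(n,E)$ such that
\begin{equation}\label{box}
\{v\in P:v(x)\in O(n,E)\text{ and }v(q)\in K_x(q)\text{ for }q\in H\setminus\{x\}\}\sse W.
\end{equation}

\smallskip
(a) Fix $p$. The clopen sets $\{v:v(p)\in O(n,E)\}$ with $E\in[\kappa]^{<\omega}$ determine $\kappa$ neighborhoods of $p$. By \eqref{separate} and \eqref{closures}, their closures intersect in $\{p\}$. Thus $\psi_c(X)\leq\kappa$.

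Now let $x\in\cl A\setminus A$ and put $A_n=\{d\in A\cap D:r(d)\geq n\}$. By \eqref{high} and compactness, for each $n$ there is $y_n\in K_x\cap\cl_P\{s_d:d\in A_n\}$. Let $M$ be a countable elementary submodel of a sufficiently large $H(\vartheta)$ containing $x$, $A$, $X$, and the functions $F$ and $d\mapsto s_d$. View $P$ as a product of copies of $\omega+1$, indexed by $X$, and copies of $\{0,1\}$, indexed by $X\times\nu$. Let $y_n'$ agree with $y_n$ on the coordinates in $M$ and be $0$ on the others.

For $d\in D\cap M$, the finitely many nonzero coordinates of $s_d$ lie in $M$. Also $F(x,p)\sse M$ for $p\in X\cap M$ with $p\neq x$. Inspection of (i)--(iii) therefore shows that $y'_n\in K_x$. A basic neighborhood of $y_n'$ has the form $O_1\cap O_2$, where $O_1\in M$ involves only coordinates in $M$ and $O_2$ only coordinates outside $M$. Since $y_n\in O_1$, elementarity gives $d\in A_n\cap M$ with $s_d\in O_1$. Then $s_d\in O_2$ as well, because $s_d$ vanishes outside $M$. It follows that for every $n$, every clopen $W\supseteq K_x$ contains $s_d$ for some $d\in A_n\cap M$. By \eqref{high}, $x\in\cl(A\cap M)$. Thus $t(X)=\aleph_0$.

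\smallskip
(b) Suppose $A$ is $\scr F_x$-positive. Then $x\notin D$ by (F3). Let $W\supseteq K_x$ be clopen, with $H$ and $O(n,E)$ as in \eqref{box}. Since $\scr F_x$ contains the cofinite sets by (F1), we can choose
$$a\in(A\cap N_x\setminus H)\cap\bigcap_{j\in E}S(j,x)\cap\bigcap_{q\in H\setminus\{x\}}\bigl(X\setminus S(i(x,q),q)\bigr).$$
As $a\in N_x$ and $a\neq x$, the value $v_a(x)$ is given by (iii), so it lies in $O(n,E)$. Let $q\in H\setminus\{x\}$. If $q\prec a$, then $a\in D\cap N_x$, so $v_a(q)\in\Omega_{r(a)}\sse\Omega_{r(x)}\sse K_x(q)$. Otherwise the second component of $v_a(q)$ contains $i(x,q)$, and again $v_a(q)\in K_x(q)$. Hence $v_a\in W$. By \eqref{closures}, $x\in c_b(A)$. Since $\cl A\sse c_b(A)$, one inclusion is proved.

Conversely, suppose that $x\in c_b(A)\setminus A$ and $A\cap S(j,x)=\es$ for some $j$. Let $W\supseteq K_x$ be clopen and let $n$ be any integer large enough for \eqref{high}. By \eqref{closures} there is $a\in A$ with $v_a\in W$ and $v_a(x)\in O(n,\{j\})$. Because $a\notin S(j,x)$, the value $v_a(x)$ cannot be given by (iii). Hence $x\prec a$, and $s_a(x)\in O(n,\{j\})$ forces $r(a)\geq n$. By \eqref{high}, $a\in W[n]$. This shows $x\in\cl A$.

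\smallskip
(c) We may assume $V=\{p\}\cup W[k]$. Take $H$ and $O(n,E)$ as in \eqref{box} for the point $p$. Suppose $x\notin H$, $r(x)\leq r(p)$, and $g_p(x)\notin E\cap\kappa$. Then $K_x(p)$ is given by (iii), so $(\omega,\{g_p(x)\})\in K_x(p)\cap O(n,E)$. For $q\in H\setminus\{p\}$, the set $K_x(q)$ meets $\Omega_{r(x)}$, which is contained in $K_p(q)$ because $p\notin D$. Hence $K_x$ meets $W$, and $x\in\cl V$ by \eqref{closures}.
\end{proof}

\section{Extremal spaces.}

We apply Theorem~\ref{realize} twice. In each application, filters that are not specified are improper, and values $g_p(x)$ that are not specified are $0$.

\begin{proposition}\label{first}
For all infinite $\kappa$ and $\lambda$ there is a space $X$ with a section $b$ such that $|X|=\kappa^\lambda$, $\psi_c(X)\leq\kappa$, $aL^b(X)\leq\lambda$, and $t_b(X)=\aleph_0$.
\end{proposition}

\begin{proof}
Let $\nu=\kappa^\lambda$ and identify each $R_m$ with the set of functions from $\lambda$ to $\kappa$. Let $\tau$ be the auxiliary $T_1$ topology on $R_m$ obtained as the product of the cofinite topologies.

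Every family of $\tau$-closed sets has a subfamily of size at most $\lambda$ with the same intersection. To see this, note that every sequence in a cofinite space has a subsequence that is constant or one-to-one. Hence in a finite power of such a space, every sequence has a subsequence converging to each of its terms. There is then no strictly increasing sequence of open sets $U_n$ in a finite power, as one sees by choosing points in $U_{n+1}\setminus U_n$. So among basic $\tau$-open sets with a given finite support, every union is a finite subunion. As there are only $\lambda$ finite supports, the assertion follows.

Call a countably infinite set $B\sse R_m$ \emph{good} if $R_m$ is covered by $\tau$-closed sets $L^B_i$, $i<\kappa$, each having finite intersection with $B$. Every countably infinite set $B_0\sse R_m$ has a good subset. If some coordinate $\xi$ takes infinitely many values on $B_0$, choose $B$ on which it is one-to-one and use the sets $\{x:x(\xi)=i\}$. Otherwise, take a countable $J\sse\lambda$ that separates the points of $B_0$. By diagonalization there are an infinite $B\sse B_0$ and $z:J\to\kappa$ such that, for each $\xi\in J$, all but finitely many $x\in B$ satisfy $x(\xi)=z(\xi)$. Now use the set $\{x:x|J=z\}$ together with the sets $\{x:x(\xi)=i\}$ for $\xi\in J$ and $i\neq z(\xi)$.

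Let $\scr A_m$ be a maximal almost disjoint family of good subsets of $R_m$. Every infinite subset of $R_m$ has infinite intersection with a member of $\scr A_m$, and $|\scr A_m|\leq\nu^\omega=\nu$. Choose distinct points $p_B\in R_{m+1}\setminus D$ for $B\in\scr A_m$. Let $\scr F_{p_B}$ be generated by the cofinite subsets of $B$, and for $x\in R_m$ let $g_{p_B}(x)$ be an index $i$ with $x\in L_i^B$. Conditions (F1)--(F3) hold, the first by almost disjointness. Theorem~\ref{realize}(a,b) yields $\psi_c(X)\leq\kappa$ and $t_b(X)=\aleph_0$.

Let $C$ be $c_b$-closed and let $\scr V$ be a cover of $C$ by open sets. Fix $m$. For each $B\in\scr A_m$ with $p_B\in C$, choose $V_B\in\scr V$ containing $p_B$. By Theorem~\ref{realize}(c), $R_m\setminus\cl V_B$ lies in a $\tau$-closed set $L_B$ with $L_B\cap B$ finite. Let $L$ be the intersection of the sets $L_B$, taken to be $R_m$ if there are none. If $C\cap L$ were infinite, it would have infinite intersection with some $B\in\scr A_m$. Then $p_B\in c_b(C)=C$, so $L\sse L_B$, a contradiction. Since $L$ is the intersection of at most $\lambda$ of the sets $L_B$, the closures of at most $\lambda$ members of $\scr V$ cover $C\cap R_m$. This holds for each $m$, so $aL(C,X)\leq\lambda$.
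\end{proof}

In the second application, every large $c_b$-closed set will contain one fixed set of points whose neighborhoods have large closures. The next lemma provides the chain of limit points that leads to this set. As usual, $\beta\mu$ is the space of ultrafilters on $\mu$.

\begin{lemma}\label{ladder}
Let $\kappa,\lambda,\mu$ be infinite cardinals with $\lambda\leq\mu$ and $\kappa\leq2^\mu$, and suppose $(\kappa\lambda,\mu]$ contains no subtle cardinal. Then there is a subspace $\scr U\sse\beta\mu$ such that $|\scr U|=2^{\kappa\mu}$, $\psi(\scr U)\leq\kappa$, and each cardinal $\alpha\in[\lambda,\mu)$, as a subset of $\mu$, belongs to more than $\alpha$ members of $\scr U$.
\end{lemma}

\begin{proof}
For each cardinal $\alpha$ with $\lambda\leq\alpha<\min\{\kappa,\mu\}$, choose $\alpha^+$ ultrafilters containing $\alpha$. Together they form a set $\scr U_0$ of size at most $\kappa$.

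Suppose first that $\mu\leq\kappa$. By the Hewitt--Marczewski--Pondiczery theorem there is a continuous surjection $\beta\mu\to\{0,1\}^\kappa$. Let $\scr U$ consist of $\scr U_0$ and one point from each fiber. Each fiber is an intersection of $\kappa$ open sets and meets $\scr U$ in at most $\kappa$ points, so $\scr U$ is as required.

Now suppose $\kappa<\mu$. Let $\Fn(\alpha)$ be the set of finite partial functions from $\alpha$ to $\{0,1\}$. Identify $\mu$ with $\Fn(\mu)$ in such a way that each infinite cardinal $\alpha\leq\mu$ corresponds to $\Fn(\alpha)$. By Lemma~\ref{thin}(c), the cardinals in $[\kappa\lambda,\mu]$ form a thin set, with witnesses $A_\alpha$. For each such $\alpha$, let $T_\alpha$ be the set of functions $f:\alpha\to\{0,1\}$ with $\{\xi<\alpha:f(2\cdot\xi)=1\}=A_\alpha$. Then $|T_\alpha|=2^\alpha$, and any two distinct members of $T=\bigcup_\alpha T_\alpha$ disagree at a point of their common domain.

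For $f\in T$, let $u_f$ be an ultrafilter containing $\{s\in\Fn(\mu):s_0\sse s\sse f\}$ for every finite $s_0\sse f$. The set $\{s:s\sse f\}$ belongs to $u_f$ and to no $u_{f'}$ with $f'\neq f$. If $f\in T_\alpha$, then $u_f$ contains $\alpha$ but no smaller infinite cardinal. Put $\scr U=\scr U_0\cup\{u_f:f\in T\}$. Each $u\in\scr U$ has a neighborhood in $\scr U$ contained in $\scr U_0\cup\{u\}$, so $\psi(\scr U)\leq\kappa$. The other requirements are clear.
\end{proof}

The functions $g_p$ will come from the following lemma. Its idea is taken from the work of Mycielski \cite{Myc} and Juh\'asz \cite{Juh69} on closed discrete subspaces of products.

\begin{lemma}\label{functions}
Let $\kappa,\lambda,\theta$ be infinite cardinals with $\kappa\lambda\leq\theta$, and suppose $(\kappa\lambda,\theta]$ contains no measurable cardinal. If $X$ is a set of size $2^\theta$, there is a family $\scr G$ of at most $2^\theta$ functions from $X$ to $\kappa$ with this property: for any choice of finite sets $E_g\sse\kappa$, $g\in\scr G$, there is $\scr G'\in[\scr G]^{\leq\lambda}$ such that $\bigcap_{g\in\scr G'}g^{-1}[E_g]$ is finite.
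\end{lemma}

\begin{proof}
Let $X=\{0,1\}^\theta$ and $\eta=\kappa\lambda$. Write $\Delta(x,y)$ for the first coordinate at which $x$ and $y$ differ, with $\Delta(y,y)=0$. Let $\scr G_0$ consist of the projections $x\mapsto x(\xi)$ and the maps $x\mapsto h(\Delta(x,y))$, where $y\in X$ and $h:\theta\to\eta$.

We claim that for any finite sets $E'_g\sse\eta$, $g\in\scr G_0$, finitely many of the sets $g^{-1}[E'_g]$ have finite intersection. If not, they all belong to a nonprincipal ultrafilter $u$ on $X$, and each $g\in\scr G_0$ is constant on a member of $u$. Define $y\in X$ by requiring $\{x:x(\xi)=y(\xi)\}\in u$ for all $\xi$. The image of $u$ under $x\mapsto\Delta(x,y)$ is a nonprincipal ultrafilter on $\theta$. Every $h:\theta\to\eta$ is constant on one of its members, so it is $\eta^+$-complete. Its completeness is then a measurable cardinal in $(\eta,\theta]$, a contradiction.

If $\lambda\leq\kappa$, take $\scr G=\scr G_0$. Otherwise $\eta=\lambda$, and we let $\scr G$ consist of the maps $h\circ g$ with $g\in\scr G_0$ and $h:\lambda\to\omega$. Given finite sets $E_{h\circ g}$, put $E'_g=\bigcap_hh^{-1}[E_{h\circ g}]$. This set is finite, because each infinite subset of $\lambda$ is mapped onto $\omega$ by some $h$. Being an intersection of subsets of $\lambda$, it is already the intersection of at most $\lambda$ of them. Applying the claim to the sets $E'_g$ completes the proof.
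\end{proof}

\begin{proposition}\label{second}
Let $\kappa,\lambda,\mu$ be infinite cardinals such that $\kappa\leq2^\mu$, either $\lambda=\aleph_0$ or $\lambda<\mu$, and $(\kappa\lambda,\mu]$ contains no subtle cardinal. Then there is a space $X$ with a section $b$ such that
$$|X|=2^{\kappa\mu},\quad\psi_c(X)\leq\kappa,\quad aL^b(X)\leq\lambda,\quad t_b(X)\leq\mu,\quad t(X)=\aleph_0.$$
\end{proposition}

\begin{proof}
Let $\nu=2^{\kappa\mu}$ and $X=\omega\times\nu$. Take $\scr U$ from Lemma~\ref{ladder}. Since measurable cardinals are subtle, we may take $\scr G$ from Lemma~\ref{functions} with $\theta=\kappa\mu$. Recursively choose distinct ultrafilters $u(\xi,m)\in\scr U$, for $\lambda\leq\xi<\mu$ and $m<\omega$, such that the set $\xi$ belongs to $u(\xi,m)$. This is possible because at most $|\xi|$ choices precede stage $(\xi,m)$. From the remaining members of $\scr U$, choose distinct ultrafilters $u(g,m)$ for $g\in\scr G$ and $m<\omega$.

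We now define three kinds of filters, and give some points of $X\setminus D$ a \emph{label}, which is an ordinal below $\mu$. The points $y(\cdot)$ and $z(\cdot)$ below are chosen distinct, among the points whose second coordinate is an even successor ordinal. Each rank contains $\nu$ such points.

\smallskip
(1) Let $Q=\{(m+1,\gamma)\in X:\cf\gamma=\omega\}$. The filter of $(m+1,\gamma)\in Q$ is generated by the sets $\{m\}\times[\zeta,\gamma)$ with $\zeta<\gamma$.

\smallskip
(2) If $\lambda=\aleph_0$, fix $h:\omega\to\omega$ taking every value infinitely often, and give $(m,\gamma)\in Q$ the label $h(m)$.

If $\lambda>\aleph_0$, leave $Q$ unlabeled. For each $\delta<\nu$ of cofinality $\lambda^+$, fix a club in $\delta$ of order type $\lambda^+$. Split its points of countable cofinality into disjoint stationary subsets $T(\delta,\xi,m)$ of $\delta$, for $\xi<\lambda$ and $m<\omega$. Choose a point $y(\delta,\xi,m)$ of rank $m$. Give it the label $\xi$ and the filter generated by the sets
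\begin{equation}\label{relay}
\{(k,\gamma)\in Q:k\geq n,\ \gamma\in T(\delta,\xi,m)\setminus\zeta\},\qquad n<\omega,\ \zeta<\delta.
\end{equation}

(3) For each ultrafilter $u$ of the form $u(\xi,m)$ or $u(g,m)$, choose a point $z(u)$ of rank $m$. If $u=u(\xi,m)$, give $z(u)$ the label $\xi$. If $u=u(g,m)$, put $g_{z(u)}=g$. The filter of $z(u)$ is generated by the sets
\begin{equation}\label{labels}
\{x:r(x)\geq n\text{ and $x$ has a label belonging to }S\},\qquad n<\omega,\ S\in u.
\end{equation}

All these filters have bases of size at most $\nu$, and (F2) and (F3) are clear. For (F1), let $\scr S_p$ be $\{\es\}$ for an improper filter, and a countable base for a filter of kind (1). For kind (2), use the sets \eqref{relay} with $\zeta=0$. For kind (3), use the sets \eqref{labels} with $S$ ranging over a nonempty subfamily of $u$, of size at most $\kappa$, that is contained in no other member of $\scr U$. In each case $\bigcap\scr S_p=\es$.

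Two filters of kind (1) clearly have disjoint basic sets. Ranks separate kind (1) from kinds (2) and (3). When kind (2) occurs, the sets \eqref{relay} lie in $Q$ and the sets \eqref{labels} miss $Q$. Two filters of kind (3) are separated by the choice of $\scr S_p$. Finally, for distinct triples, $T(\delta,\xi,m)\cap T(\delta',\xi',m')$ is bounded in $\delta'$: it is empty if $\delta=\delta'$, it lies below $\delta$ if $\delta<\delta'$, and it has size at most $\lambda$ if $\delta>\delta'$. This proves (F1).

Apply Theorem~\ref{realize}. Filters of kinds (1) and (2) have bases of size at most $\mu$. For kind (3), positivity of a set depends only on which pairs of a label and a rank occur in it. So in all cases a positive set has a positive subset of size at most $\mu$. By Theorem~\ref{realize}(a,b), we have $\psi_c(X)\leq\kappa$, $t(X)=\aleph_0$, and $t_b(X)\leq\mu$.

\smallskip
\noindent\emph{Claim}: A $c_b$-closed set $C$ with $|C|>\lambda$ contains all the points $z(u)$.

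\begin{proof}[Proof of Claim]
Let $C_k=\{\gamma:(k,\gamma)\in C\}$. Some $C_{k_0}$ has a subset of order type $\lambda^+$. Let $\delta$ be its supremum. By (1), every limit point of $C_k$ of countable cofinality below $\delta$ belongs to $C_{k+1}$. By induction, for each $k>k_0$ the set $C_k$ contains all points of countable cofinality in some club of $\delta$.

Let $\Lambda$ be the set of labels that occur in $C$ at infinitely many ranks. If $\lambda=\aleph_0$, then $\lambda\sse\Lambda$ by the choice of $h$. If $\lambda>\aleph_0$, then $\lambda^+\leq\mu<\cf\nu$, so $\delta<\nu$. By stationarity, $C$ meets all the sets \eqref{relay} for this $\delta$. Hence $C$ contains every $y(\delta,\xi,m)$, and again $\lambda\sse\Lambda$.

If $u$ is one of the chosen ultrafilters and $\Lambda\in u$, then $C$ meets all the sets \eqref{labels}, so $z(u)\in C$. Thus if $\lambda\leq\xi<\mu$ and $\xi\sse\Lambda$, then $z(u(\xi,m))\in C$ for every $m$, which gives $\xi\in\Lambda$. By induction $\Lambda=\mu$, and the Claim follows.
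\end{proof}

Let $C$ be $c_b$-closed and $\scr V$ a cover of $C$ by open sets. To show that the closures of at most $\lambda$ members of $\scr V$ cover $C$, we may assume $|C|>\lambda$. Fix $m$. By the Claim, for each $g\in\scr G$ there is $V_g\in\scr V$ containing $z(u(g,m))$. By Theorem~\ref{realize}(c), there is a finite $E_g\sse\kappa$ such that $\cl V_g$ contains all but finitely many points of $R_m\setminus g^{-1}[E_g]$. By Lemma~\ref{functions}, at most $\lambda$ of the sets $\cl V_g$ cover all but at most $\lambda$ points of $R_m$. The remaining points of $C\cap R_m$ can be covered one at a time. Taking the union over $m$ gives $aL(C,X)\leq\lambda$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\kappa,\lambda,\mu$ be infinite cardinals, and consider the Hausdorff spaces $X$ with $\psi_c(X)\leq\kappa$, $aL'(X)\leq\lambda$, and $t_c(X)\leq\mu$.
\begin{itemize}
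\item[(a)] Each of them satisfies $|X|\leq\kappa^{\lambda\mu}\cdot2^{\min\{\kappa,2^\mu\}}$.
\item[(b)] If $(\kappa\lambda,\mu]$ contains no subtle cardinal, then equality holds for one of them.
\item[(c)] If $\sigma$ is the least subtle cardinal in $(\kappa\lambda,\mu]$, then their cardinalities are less than $\sigma$ and have supremum $\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) If $t_b(X)\leq\mu$, then every $(b,\mu)$-closed set is $c_b$-closed. So Theorem~\ref{upper} applies.

(b) Let $\kappa'=\min\{\kappa,2^\mu\}$. The bound in (a) is the largest of $\kappa^\lambda$, $\kappa^\mu$, and $2^{\kappa'}$. For each of these three cardinals we find a space of at least that size, with a section $b$, such that $\psi_c(X)\leq\kappa$, $aL^b(X)\leq\lambda$, and $t_b(X)\leq\mu$.

Proposition~\ref{first} handles $\kappa^\lambda$, and hence also $\kappa^\mu$ when $\mu\leq\lambda$. If $\mu>\kappa\lambda$, then $\kappa^\mu=2^{\kappa\mu}$ and Proposition~\ref{second} applies. If $\mu\leq\kappa$, take the $\mu$th power of the one-point compactification of a discrete space of size $\kappa$. This compact space has size $\kappa^\mu$ and weight $\kappa$, and $c_b=\cl$ for every section. Its tightness is at most $\mu$, by Malykhin's theorem that a product of $\mu$ compact spaces of tightness at most $\mu$ has tightness at most $\mu$ (see \cite[Chapter 5]{Juh}). This handles $\kappa^\mu$ in all cases. If $\kappa\leq\mu$, then $2^{\kappa'}\leq\kappa^\mu$. Otherwise $\mu<\kappa'\leq2^\mu$, and Proposition~\ref{second}, applied to $\kappa'$, $\aleph_0$, and $\mu$, gives a space of size $2^{\kappa'}$.

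Take the largest of these spaces, form its topological sum with a discrete space of size $\lambda$, and extend $b$ in the obvious way. The three estimates persist. Every section $b'$ of the sum $X$ satisfies $aL^{b'}(X)\geq aL(X,X)\geq\lambda$, so $b$ is optimal. Thus $aL'(X)=\lambda$ and $t_c(X)\leq\mu$, and by (a) the size of $X$ equals the bound.

(c) The first assertion is Theorem~\ref{subtle}. For each infinite $\mu'<\sigma$, part (b) applied to $\kappa,\lambda,\mu'$ gives a space of size at least $2^{\mu'}$.
\end{proof}

The last two results answer the second half of Question~\ref{Q}.

\begin{corollary}
There is a Hausdorff space $X$ such that $aL'(X)=t(X)=\psi_c(X)=\aleph_0$ and $|X|=2^\cont$.
\end{corollary}

\begin{proof}
No cardinal at most $\cont$ is subtle. Apply Proposition~\ref{second} with $\kappa=\lambda=\aleph_0$ and $\mu=\cont$.
\end{proof}

\begin{corollary}\label{notight}
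For an uncountable cardinal $\sigma$, the following are equivalent.
\begin{itemize}
\item[(a)] Every Hausdorff space with $aL'(X)\psi_c(X)<\sigma$ has size less than $\sigma$.
\item[(b)] Every countably tight Hausdorff space with $aL'(X)\psi_c(X)<\sigma$ has size less than $\sigma$.
\item[(c)] $\sigma$ is subtle or a limit of subtle cardinals.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{subtle} shows that (c) implies (a), and (a) trivially implies (b). If (c) fails, there is an infinite $\kappa<\sigma$ such that $(\kappa,\sigma]$ contains no subtle cardinal. Proposition~\ref{second}, with $\lambda=\aleph_0$ and $\mu=\sigma$, then gives a counterexample to (b).
\end{proof}

\end{document}
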